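# The optimal self-normalized boundary for vector-valued sub-ψ processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whitehouse, Wu and Ramdas bounded $|V_t^{-1/2}S_t|$, uniformly in time, for sub-ψ processes in $\mathbb R^d$. Under the same hypotheses we identify the best possible boundary, for every ψ, every dimension and every spectrum of $V_t$, up to an explicit stitching cost. It follows that bounds depending only on the determinant exist precisely in the sub-Gaussian case. We also sharpen the vector law of the iterated logarithm to an integral test, and show that the test is sharp for each prescribed shape of the spectrum.

## 1. Setting and previous results

Let $\psi:[0,\lambda_{\max})\to[0,\infty)$ be such that $\psi(\lambda)/\lambda^2$ is nondecreasing and has a positive limit at $0$. This includes the super-Gaussian CGF-like functions in the main theorem of [15]. Throughout, $\lambda$ ranges over $(0,\lambda_{\max})$.

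An adapted pair $(S_t,V_t)_{t=0,1,\dots}$, with $S_t\in\mathbb R^d$ and $V_t\succeq0$, is **sub-ψ** if, for every $0<|\theta|<\lambda_{\max}$, the process
$$M_t(\theta)=\exp\Big\{\langle\theta,S_t\rangle-\frac{\psi(|\theta|)}{|\theta|^2}\,\theta^\top V_t\theta\Big\}$$
is dominated by a nonnegative supermartingale with initial value at most 1. Raising the eigenvalues of $V_t$ to at least $\rho>0$ preserves this property. So, as in [15], we state finite-sample bounds for processes with $V_t\succeq\rho I$.

For $V\succ0$, let $\gamma$ and $\bar\gamma$ be its smallest and largest eigenvalues, and put
$$\kappa=\bar\gamma/\gamma,\qquad \Delta=\log\det(V/\gamma)\le(d-1)\log\kappa,\qquad D_a(V)=\tfrac12\log\det(I+V/a).$$
A subscript $t$ means evaluation at $V_t$. Write $R_t=|V_t^{-1/2}S_t|$ and $R_{t,a}=|(V_t+aI)^{-1/2}S_t|$. Define
$$Q(v,y)=\inf_\lambda\frac{y+v\psi(\lambda)}{\lambda\sqrt v}.$$
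In the notation of [15], $Q(v,y)=\sqrt v\,(\psi^*)^{-1}(y/v)$. The function $\sqrt v\,Q(v,y)$ is nondecreasing in both arguments. The function $Q$ is nonincreasing in $v$: when passing from $v$ to $v'>v$, replace $\lambda$ by $\lambda\sqrt{v/v'}$. For the sub-gamma function $\psi(\lambda)=\lambda^2/(2(1-c\lambda))$ we have $Q(v,y)=\sqrt{2y}+cy/\sqrt v$.

Fix $\delta\in(0,1)$, $\alpha>1$, and a positive nondecreasing $h$ with $\sum_{k\ge0}1/h(k)\le1$. The finite-sample bounds below hold for all $t$ simultaneously with probability at least $1-\delta$.

**Whitehouse, Wu and Ramdas** [15, Theorem 4.1] prove, for $\beta>1$ and $\epsilon\in(0,1)$,
$$R_t\le\frac{Q(\gamma_t,\alpha L)}{1-\epsilon},\qquad L=\log\frac{h(\log_\alpha(\bar\gamma_t/\rho))}{\delta(1-1/\beta)}+\log\Big[\beta\sqrt{\kappa_t}\,\mathcal N\Big(\frac{\epsilon}{\beta\sqrt{\kappa_t}}\Big)\Big],\tag{1}$$
where $\mathcal N$ is the covering number of the sphere. The last term is at least $\frac d2\log\kappa_t+(d-1)\log(1/\epsilon)$. For $\psi(\lambda)=\lambda^2/2$ there is also the classical bound $R_{t,a}^2\le2D_a(V_t)+2\log(1/\delta)$ [7, 1]. The authors of [15] ask whether determinant bounds exist for general ψ, or only in the sub-Gaussian case.

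**Chugg and Ramdas** [6] give determinant bounds for general ψ that also involve the smallest eigenvalue. In the form recorded in [10], for fixed $\lambda$ and $0<b\le a$,
$$R_{t,a}\le\frac{D_a(V_t)+\log(1/\delta)+b\big(\frac d{d+2}+\chi_t^2\big)\psi(\lambda)}{\lambda\sqrt b\,\chi_t},\qquad \chi_t=1-\sqrt{\frac a{a+\gamma_t}}.\tag{2}$$
They then stitch such bounds together.

**Janz** [10] considers martingales with increments of norm at most 1, with $V_t$ the predictable covariance. These form a subclass of the sub-ψ processes for $\psi(\lambda)=e^\lambda-1-\lambda$. He proves, even in Hilbert space,
$$R_{t,a}\le Q\big(a,\ D_a(V_t)+\log(1/\delta)\big).\tag{3}$$
Mixing over $a$, he shows that almost surely on $\{\gamma_t\to\infty,\ \Delta_t=o(\gamma_t)\}$,
$$\limsup_{t\to\infty}\frac{R_t^2}{\Delta_t+2\log\log\gamma_t}\le1,\tag{4}$$
and the constant 1 is sharp over his class. He also shows that his supermartingale construction fails under the sub-ψ condition alone.

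Related bounds for martingale transforms appear in [2, 14]. Lower bounds for adaptive regression and for scale-invariant inequalities appear in [13] and [5]. To my knowledge, the optimal boundary for the sub-ψ class has not been determined before.

## 2. New results

For $\Sigma\succ0$ with $\operatorname{tr}\Sigma\le1$, let $K(\Sigma)=-\frac12\log\det(d\Sigma)$. By the AM–GM inequality, $K(\Sigma)\ge0$. For $x>0$ define
$$\mathcal B(V,x)=\inf\left\{\frac{x+K(\Sigma)+\psi(\lambda)\big(\gamma q^2+\operatorname{tr}V\Sigma\big)}{\lambda q\sqrt\gamma}:\ 0<\lambda<\lambda_{\max},\ q>0,\ \Sigma\succ0,\ q^2+\operatorname{tr}\Sigma\le1\right\}.\tag{5}$$
This depends on $V$ only through its eigenvalues, and $\mathcal B(V,x)/x$ is nonincreasing in $x$. For $v\ge\rho$ put
$$x(v)=\log\frac{6\alpha}{(\alpha-1)\delta}+\log h\big(\log_\alpha(v/\rho)\big).$$

**Theorem 1 (upper bound).** Let $(S_t,V_t)$ be sub-ψ with $V_t\succeq\rho I$. With probability at least $1-\delta$, for all $t$,
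$$R_t\le\alpha\,\mathcal B\big(V_t,x(\bar\gamma_t)\big).\tag{6}$$
On the same event, for all $t$, all $\tau\in(0,1)$ and all $a>0$,
$$R_t\le\frac{\alpha}{\sqrt{1-\tau}}\,Q\Big(\gamma_t,\ \frac{\Delta_t}2+\frac d2\log\frac1\tau+x(\gamma_t)\Big),\tag{7}$$
$$R_{t,a}\le\alpha\,Q\big(\gamma_t,\ D_a(V_t)+x(\bar\gamma_t)\big).\tag{8}$$

Call a function $f$ of the eigenvalues of $V$ a **valid boundary** if $\mathbb P(\exists t:R_t>f(V_t))\le\delta$ for every sub-ψ process in $\mathbb R^d$ with $V_t\succeq\rho I$. The right sides of (1) and (6) are examples.

**Theorem 2 (matching lower bound).** Let $f$ be a valid boundary. For every $V\succeq\rho I$ and every integer $n$ with $d\le n<d/\delta$,
$$f(V)\ge\sqrt{\frac n{n+1}}\ \mathcal B\Big(V,\log\frac d{n\delta}\Big).$$
In particular, $f(V)\ge\sqrt{d/(d+1)}\;\mathcal B(V,\log(1/\delta))$.

To compare the two theorems, let $\ell=\log(1/\delta)\ge3$ and take $\alpha=1+1/\ell$, $h(k)=(k+1)(k+2)$ and $n=d\lceil\ell\rceil$. The ratio of the boundary (6) to any valid $f$ is at most $\alpha\sqrt{1+1/n}\;x(\bar\gamma)/(\ell-\log\lceil\ell\rceil)$. Hence
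$$\alpha\mathcal B(V,x(\bar\gamma))\le\Big(1+C\,\frac{\log\ell+\log\log(e\bar\gamma/\rho)}{\ell}\Big)f(V),\tag{9}$$
where $C$ is an absolute constant, independent of ψ, $d$ and $V$.

The function $\mathcal B$ can be evaluated up to a constant by a one-dimensional minimization.

**Proposition 3.** Put $G_\lambda=x+\frac12\log\det(I+2\psi(\lambda)V/d)$ and $H_\lambda=d+2\gamma\psi(\lambda)$. Then
$$\mathcal B_0\le\mathcal B(V,x)\le\tfrac52\mathcal B_0,\qquad \mathcal B_0=\inf_\lambda\frac{\sqrt{G_\lambda(G_\lambda+H_\lambda)}}{\lambda\sqrt\gamma}.$$

Inequality (8) is a determinant bound for every ψ, but it involves $\gamma_t$. The next result shows that some such extra dependence is unavoidable, which completes the answer to the question in [15].

**Corollary 4.** Fix ψ and $\delta$. The following are equivalent.

1. There is a function $F:[0,\infty)\to[0,\infty)$ such that $\mathbb P(\exists t:R_{t,1}>F(\log\det(I+V_t)))\le\delta$ for every sub-ψ process in every dimension.
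2. $\lambda_{\max}=\infty$ and $\sup_\lambda\psi(\lambda)/\lambda^2<\infty$.

For the asymptotic result, let $w:[1,\infty)\to[2,\infty)$ be continuous and nondecreasing. When $\gamma_t\ge e$, set
$$L_t=\Delta_t+2\log w(\log\gamma_t),\qquad E_t=R_t^2-L_t-d\log L_t.$$

**Theorem 5 (integral test).**

(a) If $\psi(\lambda)\sim\lambda^2/2$ at $0$, every sub-ψ process satisfies (4) almost surely on $\{\gamma_t\to\infty,\ \Delta_t=o(\gamma_t)\}$.

(b) Suppose $\psi(\lambda)=\lambda^2/2+O(\lambda^3)$ at $0$ and $\int^\infty du/w(u)<\infty$. Then every sub-ψ process satisfies $\limsup_tE_t<\infty$ almost surely on $\{\gamma_t\to\infty,\ \Delta_t=O(\gamma_t^{1/3})\}$.

(c) Suppose $\int^\infty du/w(u)=\infty$. Let $\kappa_1,\dots,\kappa_{d-1}:[1,\infty)\to[1,\infty)$ be any continuous functions with $\log\kappa_i(g)=O(g^{1/3})$. There are a continuous local martingale $S$ with $V=\langle S\rangle$, stopping times $\tau_k\uparrow\infty$ and random $g_k\to\infty$ such that, almost surely:

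- the eigenvalues of $V_{\tau_k}$ are $g_k,\ g_k\kappa_1(g_k),\dots,g_k\kappa_{d-1}(g_k)$, up to factors $1+o(1)$;
- $E_{\tau_k}\to\infty$.

By optional stopping, the sampled process in (c) is sub-Gaussian, hence sub-ψ for every ψ in (b). Taking $w(u)=2\vee u(\log u)^p$ and $\mathcal L_t=\Delta_t+2\log\log\gamma_t$, part (b) gives
$$R_t^2\le\mathcal L_t+d\log\mathcal L_t+(2+\varepsilon)\log\log\log\gamma_t\quad\text{eventually}$$
for every $\varepsilon>0$. By (c), this fails for $\varepsilon=0$ along each prescribed spectral shape.

### Comparison with previous results

The first three comparisons set aside stitching costs, which (9) quantifies.

- **With (1).** Inequality (7) replaces $d\log\kappa_t$ by $\Delta_t$, which can be $d$ times smaller. Its parameter $\tau$ may also be chosen after seeing the data. In the sub-gamma case put $y=\Delta_t+2x(\gamma_t)$ and $\tau=d/(d+y)$. Then $d\log(1/\tau)\le y$, so
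$$R_t\le\alpha\Big(\sqrt{2(d+y)}+c\sqrt{y(d+y)/\gamma_t}\Big).$$
For $V_t$ a multiple of $I$, the second term grows like $\sqrt d$, whereas in (1) it grows like $d$. This shape is familiar for sub-exponential vectors under deterministic normalization [16].
- **With (2).** Since $b\chi_t^2\le\gamma_t$, every bound (2) exceeds $Q(\gamma_t,D_a(V_t)+\log(1/\delta))$, which is the form of (8).
- **With (3).** Inequality (8) holds for all sub-ψ processes. It has $\gamma_t$ in place of $a$ as the first argument of $Q$. This is an improvement when $a<\gamma_t$, the range needed to recover the unregularized radius $R_t$ with little loss.
- **With (4).** Theorem 5 removes the boundedness assumption, finds the exact lower-order terms, and proves sharpness for each spectral shape.

Optimality in Theorem 2 is over the whole sub-ψ class, in which $V_t$ need only be adapted. Subclasses can do better. For example, (3) is dimension-free, and Corollary 4 shows that this cannot follow from the sub-ψ condition.

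## 3. A variational inequality on the ball

The PAC-Bayes method [4, 6] is most efficient with Gaussian distributions, but the sub-ψ condition controls a quadratic exponent only on a ball. The following lemma shows that Gaussians may still be used, at a cost of $\log2$ in every dimension. The tilt in its proof is related to the saddlepoint method for Fisher–Bingham integrals [11].

Let $\mu$ be the probability measure on $\{|u|<1\}$ with density
$$C_d(1-|u|^2)^{-1/2},\qquad C_d=\pi^{-(d+1)/2}\,\Gamma\big(\tfrac{d+1}2\big).$$

**Lemma 6.** Let $F(u)=\langle b,u\rangle-\frac12u^\top Au$ with $A\succ0$. If $\Sigma\succ0$ and $|m|^2+\operatorname{tr}\Sigma\le1$, then
$$\log\int e^F\,d\mu\ge F(m)-\tfrac12\operatorname{tr}A\Sigma-K(\Sigma)-\log2.$$

*Proof.* For $z\ge0$ let
$$Z(z)=\int_{\mathbb R^d}e^{F(u)+z(1-|u|^2)/2}\,du.$$
Write this as an expectation under $N(m,\Sigma)$ and apply Jensen's inequality. Since $|m|^2+\operatorname{tr}\Sigma\le1$, for every $z\ge0$ we get
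$$\log Z(z)\ge F(m)-\tfrac12\operatorname{tr}A\Sigma-K(\Sigma)+\tfrac d2\log(2\pi e/d).$$
Stirling's bound $\Gamma(y)\ge\sqrt{2\pi}\,y^{y-1/2}e^{-y}$ gives
$$C_d(2\pi e/d)^{d/2}\ge\sqrt{2/e}\,(1+1/d)^{d/2}\ge2/\sqrt e>1.$$
It therefore suffices to find one $z\ge0$ with $\int e^Fd\mu\ge\frac12C_dZ(z)$.

Let $X_z$ have density $e^{F(u)+z(1-|u|^2)/2}/Z(z)$. It is Gaussian, with mean $(A+zI)^{-1}b$ and covariance $(A+zI)^{-1}$. Define
$$k(s)=e^{-z(2s-s^2)/2}(2s-s^2)^{-1/2}\quad(0<s\le1),\qquad k(s)=e^{-z/2}\quad(s>1).$$
The function $k$ is nonincreasing, and
$$\int e^Fd\mu=C_dZ(z)\;\mathbb E\big[k(1-|X_z|);\ |X_z|<1\big].\tag{10}$$

If $\mathbb P(|X_0|<1)\ge1/2$, take $z=0$. Then $k\ge1$ and we are done.

Otherwise, since $\mathbb P(|X_z|<1)$ is continuous in $z$ and tends to 1, we can choose $z>0$ at which it equals $1/2$. Then $|X_z|$ is a $z^{-1/2}$-Lipschitz function of a standard Gaussian vector, with median 1. Let $N$ be a standard normal variable and $\bar\Phi$ its tail function. Gaussian isoperimetry [3] gives $\mathbb P(|X_z|<1-s)\le\bar\Phi(s\sqrt z)$ for $s>0$. Equivalently,
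$$\mathbb P(0<1-|X_z|\le s)\ge\mathbb P(0<N/\sqrt z\le s).$$
As $k$ is nonincreasing, the expectation in (10) is at least
$$\begin{aligned}\mathbb E[k(N/\sqrt z);N>0]&=\sqrt{\frac z{2\pi}}\int_0^1\frac{e^{-zs}}{\sqrt{2s-s^2}}\,ds+e^{-z/2}\bar\Phi(\sqrt z)\\&\ge\frac12-\bar\Phi(\sqrt{2z})+e^{-z/2}\bar\Phi(\sqrt z)\ \ge\ \frac12.\end{aligned}$$
The first inequality uses $2s-s^2\le2s$ and the substitution $y=\sqrt{2zs}$. The second holds because $e^{y^2/2}\bar\Phi(y)$ is decreasing. ∎

## 4. Proof of Theorem 1

**Mixtures.** Set $M_t(0)=1$. For any finite measure $\Pi$ on $\{|\theta|<\lambda_{\max}\}$ and any $c>0$,
$$\mathbb P\Big(\exists t:\int M_t\,d\Pi\ge c\Big)\le\Pi(\mathbb R^d)/c.\tag{11}$$
Indeed, $\mathbb EM_T(\theta)\le1$ for every bounded stopping time $T$. Apply Tonelli's theorem and Markov's inequality at the truncated first crossing time, and let the truncation tend to infinity.

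**Fixed λ.** For $|u|<1$, monotonicity of $\psi(\lambda)/\lambda^2$ gives
$$M_t(\lambda u)\ge\exp\{\lambda\langle u,S_t\rangle-\psi(\lambda)u^\top V_tu\}.$$
Combine (11) with Lemma 6, taking $b=\lambda S_t$ and $A=2\psi(\lambda)V_t$. With probability at least $1-\delta'$, for all $t$ and all $(m,\Sigma)$ with $|m|^2+\operatorname{tr}\Sigma\le1$,
$$\lambda\langle m,S_t\rangle\le\psi(\lambda)v+K(\Sigma)+\log(2/\delta'),\qquad v:=m^\top V_tm+\operatorname{tr}V_t\Sigma.\tag{12}$$

**Stitching** (compare [8]). For integers $i,j\ge0$ put
$$v_i=\rho\alpha^i,\qquad y_{ij}=j+x(v_i),\qquad\delta_{ij}=\frac{\delta(\alpha-1)}{\alpha^{j+1}h(i)}.$$
Then $\sum\delta_{ij}\le\delta$. Fix $\eta>0$ and choose $\lambda_{ij}$ attaining $Q(v_i,y_{ij})$ within a factor $1+\eta$. Apply (12) with every pair $(\lambda_{ij},\delta_{ij})$.

If $v_i\le v<v_{i+1}$ and $j\le K(\Sigma)<j+1$, then
$$K(\Sigma)+\log(2/\delta_{ij})\le j+1+j\log\alpha+x(v_i)-\log3\le\alpha y_{ij}.$$
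Hence $\langle m,S_t\rangle\le\alpha(1+\eta)\sqrt{v_i}\,Q(v_i,y_{ij})$. Use the monotonicity of $\sqrt v\,Q(v,y)$ and let $\eta\downarrow0$. With probability at least $1-\delta$, for all $t$ and all $(m,\Sigma)$ as above with $v\ge\rho$,
$$\langle m,S_t\rangle\le\alpha\sqrt v\;Q\big(v,\ K(\Sigma)+x(v)\big).\tag{13}$$

We now work on this event, drop the index $t$, and assume $S\ne0$.

**Proof of (6).** In (5) we may restrict to $q^2+\operatorname{tr}\Sigma=1$. Indeed, if this sum is $s^2<1$, replacing $(\lambda,q,\Sigma)$ by $(s\lambda,q/s,\Sigma/s^2)$ does not increase the objective. Given such $q$ and $\Sigma$, put
$$m=q\sqrt\gamma\,V^{-1}S/R.$$
Then $|m|\le q$, $m^\top Vm=\gamma q^2$ and $\langle m,S\rangle=q\sqrt\gamma R$. Also $v=\gamma q^2+\operatorname{tr}V\Sigma\in[\gamma,\bar\gamma]$. Apply (13), bound $x(v)$ by $x(\bar\gamma)$, and take the infimum.

**Proof of (7).** Use the same $m$, with $q^2=1-\tau$ and $\Sigma=\tau\gamma V^{-1}/d$. Then $\operatorname{tr}\Sigma\le\tau$, $v=\gamma$, and $K(\Sigma)=\frac12\Delta+\frac d2\log(1/\tau)$. Apply (13).

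**Proof of (8).** Take $\Sigma=\frac ad(V+aI)^{-1}$, so that $K(\Sigma)=D_a(V)$. Let $m$ be the positive multiple of $(V+aI)^{-1}S$ with $|m|^2=1-\operatorname{tr}\Sigma$. Then $\operatorname{tr}V\Sigma=a|m|^2$, so $v=m^\top(V+aI)m$ and $\langle m,S\rangle=\sqrt v\,R_a$. Since $mm^\top+\Sigma$ has trace 1, we have $v\in[\gamma,\bar\gamma]$. Apply (13) and the monotonicity of $Q$. ∎

## 5. Proof of Theorem 2

**Step 1: a radial variable.** Let $T_n$ be the length of an $N(0,I_n/n)$ vector. We claim that
$$\mathbb ET_n^2=1,\qquad \mathbb ET_n\ge a_n:=\sqrt{n/(n+1)},\qquad \mathrm{KL}(T_n\|T_d)\le\log(n/d).\tag{14}$$
The first claim is immediate. With $y=n/2$ we have $\mathbb ET_n=\Gamma(y+\frac12)/(\sqrt y\,\Gamma(y))$, so the second follows from $\Gamma(y+1)^2\le\Gamma(y+\frac12)\Gamma(y+\frac32)$.

For the third, $\log T_n^2$ has density $c_ne^{-ng(s)/2}$, where $g(s)=e^s-1-s\ge0$. Convexity and $g(0)=0$ give $ng(s)\le d\,g(ns/d)$. Integrating shows $c_n\le(n/d)c_d$. So the ratio of the two densities is at most $n/d$.

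**Step 2: a spherical integral.** Fix $0<x<\log(d/(n\delta))$. Let $\nu$ be a unit eigenvector of $V$ with eigenvalue $\gamma$, and put $s=a_n\sqrt\gamma\,\mathcal B(V,x)$, which is positive by Proposition 3. With $\sigma$ the uniform probability on the unit sphere, define
$$\mathcal I(\lambda)=\int\exp\{\lambda s\langle\nu,u\rangle-\psi(\lambda)u^\top Vu\}\,\sigma(du).$$
We claim that
$$\mathcal I(\lambda)\le \mathcal I_*:=e^xn/d\quad\text{for all }\lambda.\tag{15}$$

Let $U$ have density proportional to the integrand with respect to $\sigma$. Reflections in an eigenbasis of $V$ show that $\mathbb EU=p\nu$ with $p>0$. Put $X=T_nU$, with $T_n$ independent of $U$. Then $\mathbb EX=q\nu$ with $q\ge a_np$. The covariance $\Sigma$ of $X$ is positive definite, because $X$ has a density. Moreover,
$$q^2+\operatorname{tr}\Sigma=1,\qquad \mathbb E\,U^\top VU=\mathbb E\,X^\top VX=\gamma q^2+\operatorname{tr}V\Sigma=:v.$$
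Gaussians maximize entropy for a given covariance, and $\mathbb E|X|^2=1$. Using this and then polar coordinates,
$$K(\Sigma)\le\mathrm{KL}\big(X\,\|\,N(0,I/d)\big)=\mathrm{KL}(U\|\sigma)+\mathrm{KL}(T_n\|T_d).$$
Therefore, by (14) and then (5),
$$\begin{aligned}\log \mathcal I(\lambda)&=\lambda sp-\psi(\lambda)v-\mathrm{KL}(U\|\sigma)\\&\le\lambda q\sqrt\gamma\,\mathcal B(V,x)-\psi(\lambda)v-K(\Sigma)+\log(n/d)\\&\le x+\log(n/d).\end{aligned}$$
This proves (15).

**Step 3: the process.** Since $1<\mathcal I_*<1/\delta$, we can choose $\delta'\in(\delta,1)$ with $\eta:=1-\delta'\mathcal I_*>0$. Let $O$ be a Haar orthogonal matrix and let $W\ge\rho$ be large. Set $(S_0,V_0)=(0,\rho I)$ and
$$(S_1,V_1)=\begin{cases}(sO\nu,\ OVO^\top)&\text{with probability }\delta',\\(0,\ WI)&\text{with probability }1-\delta'.\end{cases}$$
The process is constant after time 1. Choose $c>0$ with $\psi(\lambda)\ge c\lambda^2$ for all $\lambda$. For $|\theta|=\lambda$,
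$$\mathbb EM_1(\theta)\le\delta'\mathcal I(\lambda)+(1-\delta')e^{-Wc\lambda^2}.$$

If $Wc\lambda^2\ge\log(1/\eta)$, the right side is at most 1 by (15).

Otherwise $\lambda s\le1$, provided $W$ is large. The symmetry $u\mapsto-u$ then gives $\mathcal I(\lambda)\le\cosh(\lambda s)\le1+\lambda^2s^2$. Also $1-e^{-Wc\lambda^2}\ge\eta Wc\lambda^2$. So the right side is at most
$$1+\lambda^2\big(s^2-(1-\delta')\eta Wc\big),$$
which is at most 1 for large $W$.

Thus $1,M_1(\theta),M_1(\theta),\dots$ is a dominating supermartingale for every $\theta$, and the process is sub-ψ. With probability at least $\delta'>\delta$, the matrix $V_1$ has the spectrum of $V$ and $R_1=a_n\mathcal B(V,x)$. Validity forces $f(V)\ge a_n\mathcal B(V,x)$. Finally, let $x\uparrow\log(d/(n\delta))$, using that $\mathcal B(V,x)/x$ is nonincreasing. ∎

## 6. Proofs of Proposition 3 and Corollary 4

**Proof of Proposition 3.** Fix $\lambda$. Write $G=G_\lambda$, $H=H_\lambda$ and $A=dI+2\psi(\lambda)V$, and let $N$ be the numerator in (5).

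For the lower bound, add the nonpositive quantity $\frac d2(q^2+\operatorname{tr}\Sigma-1)$ to $N$. This gives
$$N\ge x+\tfrac12q^2H+\big[K(\Sigma)+\tfrac12\operatorname{tr}A\Sigma-\tfrac d2\big]\ge G+\tfrac12q^2H,$$
because the bracket is minimized at $\Sigma=A^{-1}$. As $q\le1$, we get $(N/q)^2\ge G^2+GH$.

For the upper bound, take $q^2=G/(G+H)$ and $\Sigma=(1-q^2)A^{-1}$. This pair is admissible since $\operatorname{tr}A^{-1}\le1$. Applying $y/(1+y)\le\log(1+y)$ to each eigenvalue of $2\psi(\lambda)V/d$ gives $\psi(\lambda)\operatorname{tr}V\Sigma\le G$. Hence
$$N\le2G+\frac d2\log\frac1{1-q^2}+\psi(\lambda)\gamma q^2\le2G+\frac H2\,\frac{q^2}{1-q^2}=\frac52G.$$
So $N/q\le\frac52\sqrt{G(G+H)}$. ∎

**Proof of Corollary 4.** If $\psi(\lambda)\le C\lambda^2/2$ on $[0,\infty)$, then $(S_t/\sqrt C,V_t)$ is sub-Gaussian, and the classical bound gives statement 1.

Conversely, assume statement 1. Since $R_t\le\sqrt{1+1/\gamma_t}\,R_{t,1}$, the function $f(V)=\sqrt{1+1/\gamma}\,F(\log\det(I+V))$ is a valid boundary for every $\rho$.

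Take $V=\gamma I$ with $\gamma=\rho=e^{1/d}-1\ge1/d$, so that $\log\det(I+V)=1$. Let $x=\log(1/\delta)$ and $y=2\gamma\psi(\lambda)/d$. Then
$$G_\lambda H_\lambda=\big(x+\tfrac d2\log(1+y)\big)\,d(1+y)\ge xd+\tfrac12d^2y\ge xd+\psi(\lambda).$$
Theorem 2 with $n=d$, Proposition 3 and $1+\gamma\le e$ give
$$2eF(1)^2\ge\inf_\lambda\frac{xd+\psi(\lambda)}{\lambda^2}\qquad\text{for every }d.$$
Near-minimizers $\lambda_d$ must therefore tend to infinity with $\psi(\lambda_d)/\lambda_d^2$ bounded. Monotonicity of $\psi(\lambda)/\lambda^2$ gives statement 2. ∎

## 7. Proof of Theorem 5

### Part (a)

Raise the eigenvalues of $V_t$ to at least $\rho=1$. On the given event this changes nothing for large $t$. Apply (7) with $h(k)=\zeta(p)(k+1)^p$ and $p>1$, so that $x(\gamma_t)=p\log\log\gamma_t+O(1)$. The choice $\lambda=\sqrt{2y/\gamma}$ shows that $Q(\gamma,y)\le(1+o(1))\sqrt{2y}$ as $y/\gamma\to0$. So, outside an event of probability $\delta$, the limit superior in (4) is at most $\alpha^2p/(1-\tau)$. Let $\delta,\tau\downarrow0$ and $\alpha,p\downarrow1$. ∎

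### Part (b)

Replacing $w(u)$ by $\min(w(u),2u^2)$ increases $E_t$ and keeps the integral finite. We may therefore assume that $L_t\to\infty$ and $L_t=O(\gamma_t^{1/3})$ on the given event.

Choose $k_0\ge1$ and $C$ such that $e^{-k_0}<\lambda_{\max}$ and $\psi(\lambda)\le\frac12\lambda^2(1+C\lambda)$ for $\lambda\le e^{-k_0}$. The measure
$$\Pi=\sum_{k\ge k_0}w(k)^{-1}\,\mathrm{Unif}\{|\theta|\le e^{-k}\}$$
is finite. By (11), $\sup_t\int M_t\,d\Pi<\infty$ almost surely.

Fix such an outcome in the given event, and suppose that $E_t\ge A>0$ for infinitely many $t$. Take such a $t$ large, drop the index, and put $r^2=L+d\log L+A\le R^2$. Consider the ellipsoid
$$\mathcal E=\big\{(r/R)V^{-1}S+V^{-1/2}u:\ |u|\le1\big\}.$$
On $\mathcal E$ we have $|\theta|\le(r+1)/\sqrt\gamma$. So $\mathcal E$ lies in the ball with index $k=\lfloor\log(\sqrt\gamma/(r+1))\rfloor\in[k_0,\log\gamma]$. It occupies a fraction at least $e^{-\Delta/2}(e(r+1))^{-d}$ of that ball.

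The average of $\log M_t(\theta)$ over $\mathcal E$ is at least
$$rR-\tfrac12\big(1+C(r+1)/\sqrt\gamma\big)(r^2+1)\ge\tfrac12r^2-O(1).$$
The $O(1)$ does not depend on $A$, because $r^2\le2L=O(\gamma^{1/3})$ for large $t$. By Jensen's inequality,
$$2\log\int M_t\,d\Pi\ge r^2-L-d\log r^2-O(1)\ge A-O(1).$$
The left side is bounded above, so $A$ cannot be arbitrarily large. ∎

### Part (c)

We wait for a large Brownian excursion, and then add variance only in directions orthogonal to $V^{-1}S$. This keeps $R^2-\log\det V$ constant. Feedback designs of this kind go back to Lai and Robbins [12]; see also [13]. Index the coordinates by $0,\dots,d-1$.

**Lemma 7.** For every $\varepsilon>0$ there is $r_\varepsilon$ with the following property. Let $r\ge r_\varepsilon$ and $N_1,\dots,N_{d-1}\ge1$. Starting from $(S,V)=(re_0,I)$, one can run a continuous local martingale with $dV=d\langle S\rangle$ for a finite time so that, with probability at least $1-\varepsilon$, the final state satisfies:

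- $R^2=r^2+\log\det V$;
- the eigenvalues of $V$ are within factors $e^{\pm\varepsilon}$ of $J_*,N_1,\dots,N_{d-1}$, where $J_*=1+r^{-2}\sum_i\log N_i$.

*Proof.* We maintain the representation
$$V=Je_0e_0^\top+\sum_{i\ge1}t_i\,y_iy_i^\top,\qquad S=J\vartheta e_0+\sum_{i\ge1}b_iy_i,\qquad y_i=e_i+u_ie_0.$$
Initially $J=t_i=1$, $\vartheta=r$ and $b_i=u_i=0$. With $P=I+\sum_iu_ie_0e_i^\top$ we have $V=P\operatorname{diag}(J,t_1,\dots,t_{d-1})P^\top$. Hence
$$R^2=J\vartheta^2+\sum_ib_i^2/t_i,\qquad\det V=J\prod_it_i.$$

Run phases $i=1,\dots,d-1$ in turn. In phase $i$, the clock $t=t_i$ runs from 1 to $N_i$, and $b=b_i$ is a fresh Brownian motion with $b(1)=0$. Put $\xi=-b/(t(\vartheta\vee1))$ and solve
$$du_i=\xi\,\frac{dt}t,\qquad dJ=\xi^2dt,\qquad d(J\vartheta)=\xi\Big(db-\frac bt\,dt\Big).$$
The coefficients are locally Lipschitz and $|\xi|\le|b|/t$, so there is a unique non-exploding solution. Substitution gives
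$$dS=(y_i+\xi e_0)\,db,\qquad dV=(y_i+\xi e_0)(y_i+\xi e_0)^\top dt=d\langle S\rangle.$$

While $\vartheta\ge1$, we have $b/t=-\vartheta\xi$ and therefore $d\vartheta=\xi\,db/J$. The quadratic variation of $\vartheta$ up to its hitting time of 1 is at most $\int dJ/J^2\le1$. For $r\ge3$, Doob's inequality shows that with probability at least $1-1/r$ we have $|\vartheta-r|\le\sqrt r$ throughout all phases.

On this event, Itô's formula gives
$$d(J\vartheta^2)=\frac{b^2}{t^2}dt-\frac{2b}t\,db+\frac{dJ}J,\qquad d\Big(\frac{b^2}t\Big)=\frac{2b}t\,db+\frac{dt}t-\frac{b^2}{t^2}dt.$$
Adding, $d(R^2)=d(\log\det V)$. This proves the first assertion.

On the same event, the final value of $J$ is $1+(1+O(r^{-1/2}))Y/r^2$, where $Y=\sum_i\int_1^{N_i}b_i^2t^{-2}dt$. Put $\Lambda=\sum_i\log N_i$. From $\mathbb Eb(t)^2=t-1$ and $\operatorname{Cov}(b(s)^2,b(t)^2)\le2\min(s,t)^2$ we get $|\mathbb EY-\Lambda|\le d$ and $\operatorname{Var}Y\le4\Lambda$. Thus
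$$\frac{\mathbb E|Y-\Lambda|}{r^2+\Lambda}\le\frac1r+\frac d{r^2}.$$
So $J/J_*\to1$ in probability as $r\to\infty$, uniformly in the $N_i$.

Finally, on that event $|u_i|\le(r-\sqrt r)^{-1}\int_1^{N_i}|b_i|t^{-2}dt$, and the integral has mean at most 2. So $P\to I$ in probability, again uniformly. The Courant–Fischer theorem gives the second assertion. ∎

We also use Kolmogorov's test in $\mathbb R^d$ [9, §4.12]. If $\varphi$ is positive and nondecreasing and $\int^\infty\varphi(t)^de^{-\varphi(t)^2/2}\,dt/t=\infty$, then almost surely a standard Brownian motion satisfies $|B_t|\ge\sqrt t\,\varphi(t)$ at arbitrarily large times. By absolute continuity, the same holds from any starting point and starting time.

Start from $(S,V)=(0,0)$. At stage $k\ge1$ let $\varepsilon=2^{-k}$ and $A_k=\max(k+d,r_\varepsilon^2)$, and proceed as follows.

1. **Reset.** Put $n_0=\bar\gamma+k+e$. Run for unit time with the constant diffusion matrix $(n_0I-V)^{1/2}$, computed at the start of the stage. Now $V=n_0I$.

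2. **Wait.** Run $S$ as a standard Brownian motion, so that $V=nI$ with $n\ge n_0$. Let $\varphi(n)^2$ be the root $y>d$ of $y-d\log y=2\log w(2\log n)+A_k$. Stop when $r:=|S|/\sqrt n\ge\varphi(n)$. Since $\varphi^de^{-\varphi^2/2}=e^{-A_k/2}/w(2\log n)$, Kolmogorov's test shows that this happens almost surely. At that time
$$r^2-d\log r^2\ge2\log w(2\log n)+A_k.\tag{16}$$
In particular, $r^2\ge A_k$.

3. **Shape the spectrum.** Put $D(g)=\sum_i\log\kappa_i(g)$. Let $j\ge1$ be the smallest solution of $j=1+D(nj)/r^2$. Since $D$ is continuous and $D(g)=O(g^{1/3})$, this solution exists and $j=O(\sqrt n)$. Set $g_k=nj$. Rotate, divide $S$ by $\sqrt n$ and $V$ by $n$, and apply Lemma 7 with $N_i=j\kappa_i(g_k)$. Let $\tau_k$ be the end of this step.

By the Borel–Cantelli lemma, the conclusions of Lemma 7 hold at all but finitely many stages. Since $J_*=j+(d-1)r^{-2}\log j=(1+o(1))j$, the eigenvalues at $\tau_k$ are as claimed. In particular, $\Delta=D(g_k)+o(1)$ and $\gamma/n=(1+o(1))j$, and eventually $\gamma\le n^2$. At time $\tau_k$,
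$$\begin{aligned}R^2&=r^2+\log\det(V/n)\\&=r^2+\Delta+d\log j+o(1)\\&=(r^2-d\log r^2)+\Delta+d\log\big(r^2+D(g_k)\big)+o(1).\end{aligned}$$
For large $k$, (16) and $\gamma\le n^2$ give both $r^2-d\log r^2+\Delta\ge L+A_k$ and $r^2+D(g_k)\ge L$. Hence $E_{\tau_k}\ge A_k+o(1)\to\infty$. ∎
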